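\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\title[Conformal Volume and Gaussian Areas]{Li-Yau Conformal Volume as an Average of Gaussian Areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernstein proved that the normalized Li-Yau conformal volume of a self-shrinker is at most its Colding-Minicozzi entropy. We give a proof of a few lines: by Euler's Gamma integral, each integral defining the conformal volume is an average of Gaussian areas. The self-shrinker equation plays no role, so the inequality holds for every submanifold of Euclidean space. We also show that Bernstein's stable conformal volume always equals the entropy, while his virtual entropy may exceed it.
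\end{abstract}
\maketitle

\section{Introduction}
The conformal volume of Li-Yau \cite{LY} and the entropy of Colding-Minicozzi \cite{CM} both measure a submanifold by maximizing a weighted area over all centers and scales. The first arose in connection with the Willmore energy and the first eigenvalue of the Laplacian, and the second in connection with singularities of mean curvature flow. This note gives an elementary comparison of the two.

Throughout, $\Sigma\subset\Real^N$ is a non-empty $C^1$ submanifold of dimension $n\geq1$. It need not be proper or complete, and all functionals may take the value $+\infty$. The \emph{Gaussian areas} and the \emph{entropy} of $\Sigma$ are
$$
F_{\bx_0,t}[\Sigma]=(4\pi t)^{-\frac n2}\int_\Sigma e^{-\frac{|\bx-\bx_0|^2}{4t}}\,d\mathcal H^n,
\qquad
\lambda^n_{CM}[\Sigma]=\sup_{\bx_0\in\Real^N,\,t>0}F_{\bx_0,t}[\Sigma].
$$
Identify $\Real^N\cup\{\infty\}$ with the unit sphere $\mathbb S^N$ by stereographic projection, scaled so that the round metric is $(1+\frac14|\bx|^2)^{-2}g_{\Real}$. The \emph{conformal volume} $\lambda_{LY}^n[\Sigma]$ is the supremum of the spherical volumes of the M\"obius images of $\Sigma$. After composition with an isometry of $\mathbb S^N$, a M\"obius transformation fixes $\infty$ and has the form $\bx\mapsto\rho(\bx-\bx_0)$. Hence,
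$$
\lambda^n_{LY}[\Sigma]=\sup_{\bx_0\in\Real^N,\,\rho>0}\int_\Sigma W^n_\rho(\bx-\bx_0)\,d\mathcal H^n,
\qquad
W^n_\rho(\bx)=\frac{\rho^n}{(1+\frac14\rho^2|\bx|^2)^n}.
$$
If $P$ is an $n$-plane through $\bx_0$, then $\rho(P-\bx_0)$ is a great $n$-sphere minus a point, so
\begin{equation}\label{PlaneEqn}
\int_P W^n_\rho(\bx-\bx_0)\,d\mathcal H^n=|\mathbb S^n|,
\qquad\mbox{while}\qquad F_{\bx_0,t}[P]=1 .
\end{equation}
The \emph{normalized} conformal volume is $\bar\lambda^n_{LY}[\Sigma]=|\mathbb S^n|^{-1}\lambda^n_{LY}[\Sigma]$.

The following is the main theorem of Bernstein \cite[Theorem 1.1]{B}, with one hypothesis removed. There $\Sigma$ is required to be a translate and dilate of a properly embedded \emph{self-shrinker}, i.e., of a solution of $\mathbf H_\Sigma+\frac12\bx^\perp=\mathbf 0$.

\begin{thm}\label{MainThm}
Every $n$-dimensional submanifold $\Sigma\subset\Real^N$ satisfies
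$$
1\leq\bar\lambda^n_{LY}[\Sigma]\leq\lambda^n_{CM}[\Sigma].
$$
\end{thm}

Both inequalities are equalities for planes. The only earlier proof we know of is that of \cite{B}. It passes through two auxiliary functionals, recalled below, and uses a matrix Harnack estimate for the heat equation, a monotonicity formula for mean curvature flow, and an existence argument for maximizers of the conformal volume. Our proof, which is contained entirely in Section \ref{MainSec}, replaces all of this by Euler's integral and Tonelli's theorem. The point is that $W^n_\rho$ is a positive superposition of Gaussians with a common center.

That superposition is classical. It is an instance of Schoenberg's description of completely monotone radial functions \cite{Sch}, and is familiar in statistics as the representation of Student's distribution as a scale mixture of normal distributions \cite{AM}. Averaging Gaussian areas also has a precedent: Magni-Mantegazza \cite{MM} average over \emph{centers} at a fixed scale, and their observation is used in \cite{B}. Here the average is over \emph{scales} at a fixed center. We have not found it applied to the conformal volume before.

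Colding-Minicozzi \cite{CM2} conjectured that, in any codimension, no closed self-shrinker has less entropy than the round sphere of the same dimension. This is known for hypersurfaces \cite{CIMW}, and a recent preprint of Wang \cite{W} treats embedded two-spheres in any codimension. Bernstein obtained the case of $\mathbb{RP}^2$, and a bound for tori, from two known estimates. Li-Yau \cite{LY} showed that $\lambda^2_{LY}\geq6\pi$ for projective planes. Montiel-Ros \cite{MR} showed that $\lambda^2_{LY}\geq\frac{4\pi^2y}{x^2+y^2-x+1}$ for tori conformal to $\mathbb C/(\mathbb Z+(x+iy)\mathbb Z)$, where $0\leq x\leq\frac12$ and $y\geq\sqrt{1-x^2}$. Dividing by $4\pi$ and applying Theorem \ref{MainThm} extends his corollaries to surfaces that are not self-shrinkers.

\begin{cor}
Let $\Sigma\subset\Real^N$ be a smooth closed surface. If $\Sigma$ is diffeomorphic to $\mathbb{RP}^2$, then
$$
\lambda^2_{CM}[\Sigma]\geq\frac32>\frac4e=\lambda^2_{CM}[\mathbb S^2].
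$$
If $\Sigma$ is a torus whose conformal type is given by $x,y$ as above, then
$$
\lambda^2_{CM}[\Sigma]\geq\frac{\pi y}{x^2+y^2-x+1}.
$$
\end{cor}

The remaining two results concern the auxiliary functionals of \cite{B}. Neither is used in the proof of Theorem \ref{MainThm}.

\subsection{Virtual entropy}
The \emph{virtual entropy} is defined in \cite{B} by
$$
\lambda^n_V[\Sigma]=\sup_{T,\,U}\ (4\pi T)^{\frac{N-n}2}\int_\Sigma U\,d\mathcal H^n,
$$
where $T>0$ and $U\in C^2(\Real^N)$ is positive, has integral one and satisfies $\nabla^2\log U\geq-\frac1{2T}g_\Real$. Gaussians are admissible, so $\lambda^n_{CM}\leq\lambda^n_V$. The argument of \cite{B} shows that $\bar\lambda^n_{LY}\leq\lambda^n_V$ and then that $\lambda^n_V=\lambda^n_{CM}$ on self-shrinkers. The second step does not extend to all submanifolds, as we show in Appendix \ref{ExampleSec}.

\begin{prop}\label{VirtualProp}
There is a union $\Sigma\subset\Real^4$ of two disjoint round two-spheres with $\lambda^2_{CM}[\Sigma]<\lambda^2_V[\Sigma]$.
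\end{prop}

\subsection{Stable conformal volume}
The \emph{stable conformal volume} is
$$
\bar\lambda^\infty_{LY}[\Sigma]=\liminf_{m\to\infty}\bar\lambda^{n+2m}_{LY}[\Sigma\times\Real^{2m}].
$$
For proper $\Sigma$, it is shown in \cite[Proposition 1.7 and Theorem 1.8]{B} that this sequence is monotone and that $\lambda^n_{CM}\leq\bar\lambda^\infty_{LY}\leq\lambda^n_V$. The averaging formula recovers both facts and identifies the limit.

\begin{thm}\label{StableThm}
For every $n$-dimensional submanifold $\Sigma\subset\Real^N$, the sequence $\bar\lambda^{n+k}_{LY}[\Sigma\times\Real^k]$, $k\geq0$, is non-decreasing and tends to $\lambda^n_{CM}[\Sigma]$. In particular,
$$
\bar\lambda^\infty_{LY}[\Sigma]=\lambda^n_{CM}[\Sigma].
$$
\end{thm}

Together with Proposition \ref{VirtualProp}, this answers \cite[Question B.1]{B}, which asks whether the inequalities among these three functionals can be strict.

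\section{Li-Yau Conformal Volume and Gaussian Areas}\label{MainSec}

For $a>0$, let $\gamma_a$ be the probability measure $\Gamma(a)^{-1}s^{a-1}e^{-s}\,ds$ on $(0,\infty)$.

\begin{lem}\label{AverageLem}
For any $n$-dimensional submanifold $\Sigma\subset\Real^N$, any $\bx_0\in\Real^N$ and any $\rho>0$,
$$
\frac1{|\mathbb S^n|}\int_\Sigma W^n_\rho(\bx-\bx_0)\,d\mathcal H^n
=\int_0^\infty F_{\bx_0,\frac1{s\rho^2}}[\Sigma]\,d\gamma_{\frac n2}(s).
$$
\end{lem}

\begin{proof}
Euler's formula $\Gamma(n)b^{-n}=\int_0^\infty s^{n-1}e^{-bs}\,ds$, with $b=1+\frac14\rho^2|\bx-\bx_0|^2$, gives
$$
W^n_\rho(\bx-\bx_0)=\frac{\rho^n}{\Gamma(n)}\int_0^\infty s^{n-1}e^{-s}\,e^{-\frac14s\rho^2|\bx-\bx_0|^2}\,ds.
$$
The last factor integrates over $\Sigma$ to $\big(\frac{4\pi}{s\rho^2}\big)^{\frac n2}F_{\bx_0,\frac1{s\rho^2}}[\Sigma]$. Hence, by Tonelli's theorem,
$$
\int_\Sigma W^n_\rho(\bx-\bx_0)\,d\mathcal H^n
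=\frac{(4\pi)^{\frac n2}\Gamma(\frac n2)}{\Gamma(n)}\int_0^\infty F_{\bx_0,\frac1{s\rho^2}}[\Sigma]\,d\gamma_{\frac n2}(s).
$$
Taking $\Sigma$ to be a plane through $\bx_0$ and using \eqref{PlaneEqn} shows that the constant is $|\mathbb S^n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The right-hand side of Lemma \ref{AverageLem} is an average of quantities bounded by $\lambda^n_{CM}[\Sigma]$. Taking the supremum over $\bx_0$ and $\rho$ gives $\bar\lambda^n_{LY}[\Sigma]\leq\lambda^n_{CM}[\Sigma]$.

The lower bound is the standard blow-up at a point. After a rigid motion, $\Sigma$ contains the graph of a $C^1$ map $f:B_\delta\subset\Real^n\to\Real^{N-n}$ with $f(\mathbf 0)=\mathbf 0$ and $Df(\mathbf 0)=0$. The area element of a graph is at least one, so
$$
\lambda^n_{LY}[\Sigma]\geq\int_\Sigma W^n_\rho\,d\mathcal H^n
\geq\int_{B_{\rho\delta}}\left(1+\tfrac14|\by|^2+\tfrac14|\rho f(\by/\rho)|^2\right)^{-n}d\by.
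$$
As $\rho\to\infty$, $\rho f(\by/\rho)\to\mathbf 0$ for each $\by$. Fatou's lemma and \eqref{PlaneEqn} give $\lambda^n_{LY}[\Sigma]\geq|\mathbb S^n|$.
\end{proof}

\section{Stable Conformal Volume}

Multiplying by a Euclidean factor leaves the Gaussian areas unchanged, but concentrates the averaging measure of Lemma \ref{AverageLem} at a single scale.

\begin{proof}[Proof of Theorem \ref{StableThm}]
Write $\Lambda_k=\bar\lambda^{n+k}_{LY}[\Sigma\times\Real^k]$ and $a=\frac{n+k}2$, and let $S$ be a random variable with law $\gamma_a$. We have $F_{(\bx_0,\bz_0),t}[\Sigma\times\Real^k]=F_{\bx_0,t}[\Sigma]$. Thus, Lemma \ref{AverageLem}, applied to $\Sigma\times\Real^k$ with $\tau=\rho^{-2}$, gives
\begin{equation}\label{StableEqn}
\Lambda_k=\sup_{\bx_0\in\Real^N,\,\tau>0}\mathbb E\,F_{\bx_0,\tau/S}[\Sigma]\leq\lambda^n_{CM}[\Sigma].
\end{equation}

For the monotonicity, let $S'$ be independent of $S$ with law $\gamma_{1/2}$. By the classical beta-gamma relation, $S+S'$ has law $\gamma_{a+1/2}$ and is independent of $B=S/(S+S')$. Since $\tau/S=(\tau/B)/(S+S')$, conditioning on $B$ and using \eqref{StableEqn} for $k+1$ yields $\mathbb E\,F_{\bx_0,\tau/S}[\Sigma]\leq\Lambda_{k+1}$. Hence, $\Lambda_k\leq\Lambda_{k+1}$.

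For the limit, fix $\bx_0$, $t>0$ and $\epsilon\in(0,1)$. Take $k$ so large that $\epsilon^2a>1$, and set $\tau=(1+\epsilon)at$. As $S$ has mean and variance $a$, Chebyshev's inequality shows that $|S-a|\leq\epsilon a$ with probability at least $1-(\epsilon^2a)^{-1}$. On this event $t\leq\tau/S\leq\frac{1+\epsilon}{1-\epsilon}t$. Since $t^{\frac n2}F_{\bx_0,t}[\Sigma]$ is non-decreasing in $t$, it follows that
$$
\Lambda_k\geq\left(1-\frac1{\epsilon^2a}\right)\left(\frac{1-\epsilon}{1+\epsilon}\right)^{\frac n2}F_{\bx_0,t}[\Sigma].
$$
Let $k\to\infty$, then let $\epsilon\to0$, and take the supremum over $\bx_0$ and $t$.
\end{proof}

\appendix
\section{Parallel Spheres}\label{ExampleSec}

Let $a=\sqrt{2/3}$, let $M\subset\Real^3$ be the sphere of radius $\sqrt2a$ about the origin, and set
$$
\Sigma=\{-a,a\}\times M\subset\Real\times\Real^3.
$$
Note that $|\bx|^2=2$ on $\Sigma$. We use the fact that the entropy of a closed self-shrinking hypersurface equals $F_{\mathbf 0,1}$ \cite[Lemma 7.10]{CM}. After rescaling, this gives $\lambda^2_{CM}[M]=F_{\mathbf 0,a^2/2}[M]$.

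\begin{proof}[Proof of Proposition \ref{VirtualProp}]
We first show that $\lambda^2_{CM}[\Sigma]=F_{\mathbf 0,1/2}[\Sigma]$. For $(y,\bz)\in\Real\times\Real^3$ and $v>0$,
$$
F_{(y,\bz),v/2}[\Sigma]=g_v(y)\,F_{\bz,v/2}[M],
\qquad
g_v(y)=e^{-\frac{(y-a)^2}{2v}}+e^{-\frac{(y+a)^2}{2v}}.
$$
With $u=\sqrt2a|\bz|/v$, direct computation gives
$$
\frac{g_v(y)}{g_v(0)}=e^{-\frac{y^2}{2v}}\cosh\frac{ay}v,
\qquad
\frac{F_{\bz,v/2}[M]}{F_{\mathbf 0,v/2}[M]}=e^{-\frac{|\bz|^2}{2v}}\,\frac{\sinh u}u.
$$
Since $\cosh r\leq e^{r^2/2}$ and $\frac{\sinh r}r\leq e^{r^2/6}$, both ratios are at most one when $v\geq a^2$. In this case $F_{(y,\bz),v/2}[\Sigma]\leq F_{\mathbf 0,v/2}[\Sigma]$. When $v\leq a^2$, we have $g_v(y)\leq g_{a^2}(y)\leq g_{a^2}(0)$ and $F_{\bz,v/2}[M]\leq F_{\mathbf 0,a^2/2}[M]$, so $F_{(y,\bz),v/2}[\Sigma]\leq F_{\mathbf 0,a^2/2}[\Sigma]$. Finally, $F_{\mathbf 0,v/2}[\Sigma]=|\Sigma|(2\pi v)^{-1}e^{-1/v}$ is largest at $v=1$. This proves the claim.

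Let $Z$ be a standard normal random variable. As $\mathbb E|Z|=\sqrt{2/\pi}<a$, we may fix $\delta>0$ so that the convex function $\psi(r)=\sqrt{r^2+\delta^2}$ satisfies $\mathbb E\,\psi(Z)<a$. Comparing derivatives at $\epsilon=0$, there is an $\epsilon>0$ with
$$
c=\mathbb E\,e^{\epsilon\psi(Z)}<e^{\epsilon a}.
$$
The function $U(\bx)=c^{-1}(2\pi)^{-2}e^{\epsilon\psi(x_1)-\frac12|\bx|^2}$ has integral one over $\Real^4$ and satisfies $\nabla^2\log U\geq-g_\Real$, so it is admissible with $T=\frac12$. As $\psi(x_1)\geq a$ on $\Sigma$,
$$
\lambda^2_V[\Sigma]\geq2\pi\int_\Sigma U\,d\mathcal H^2\geq c^{-1}e^{\epsilon a}F_{\mathbf 0,1/2}[\Sigma]>\lambda^2_{CM}[\Sigma].
$$
\end{proof}

\end{document}
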